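\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\tih}{\tilde{h}}
\newcommand{\hh}{\hat{h}}
\newcommand{\eps}{\epsilon}
\newcommand{\F}{{\cal F}}

\title{Large homogeneous pairs in graphs with sparse forbidden induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$, let $\hh(G)$ be the largest $t$ such that $K_{t,t}$ is a subgraph of $G$ or of its complement. Erd\H{o}s, Hajnal, and Pach proved that $\hh(G)=\Omega(n^{1/(k-1)})$ for $n$-vertex graphs $G$ with no induced copy of a fixed $k$-vertex graph. We show that the exponent can be bounded in terms of degrees alone: if a graph of maximum degree $\Delta$ and the complement of such a graph are forbidden, then $\hh(G)=\Omega(n^{1/\Delta})$. This exponent is optimal up to a factor of two. For bipartite $G$ we prove a similar bound in terms of degeneracy, which determines the exponent up to a factor of three for every finite family of forbidden bipartite graphs. We also show that one absolute exponent works whenever a planar graph and the complement of a planar graph are forbidden.
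\end{abstract}

\section*{Introduction}

Erd\H{o}s and Hajnal \cite{EH} asked whether forbidding a fixed induced subgraph forces a clique or a coclique of polynomial size. Erd\H{o}s, Hajnal, and Pach \cite{EHP} proved the corresponding statement for homogeneous pairs of sets. This paper is about the exponent in their theorem.\\

Two disjoint sets of $t$ vertices form a {\it biclique} of size $t$ if all edges between them are present, and a {\it co-biclique} of size $t$ if none is. Let $\hh(G)$ be the largest size of a biclique or a co-biclique in $G$. We write $\overline G$ for the complement of $G$, and call $G$ {\it $H$-free} if it has no induced copy of $H$.

For bipartite graphs we follow Axenovich, Tompkins, and Weber \cite{ATW}. The two sets must then lie in different parts, and the largest size is denoted by $\tih(G)$. Copies of $H$ must respect sides, and $H'$ is the {\it bipartite complement} of $H$, obtained by exchanging edges and non-edges between the parts. For a family $\F$, let $\tih(n,\F)$ be the minimum of $\tih(G)$ over the bipartite graphs $G$ with parts of size $n$ that are $H$-free for all $H\in\F$.\\

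It is shown in \cite{EHP} that $\hh(G)=\Omega(n^{1/(k-1)})$ for $H$-free graphs $G$ on $n$ vertices, where $k=|V(H)|$. The same argument gives $\tih(n,\{H\})=\Omega(n^{1/k})$ when one part of $H$ has size $k$. Much more is known at the sparse extreme. In \cite{ATW}, and independently in the work of Kor\'andi, Pach, and Tomon \cite{KPT}, the function $\tih(n,\{H\})$ was shown to be linear for all but finitely many $H$ such that $H$ and $H'$ are forests. If a forest and the complement of a forest are both forbidden, then $\hh$ is linear by a theorem of Chudnovsky, Scott, Seymour, and Spirkl \cite{CSSS}, and $\tih$ is linear by a theorem of Scott, Seymour, and Spirkl \cite{SSS4}. The latter authors also obtained exponents close to $1$ for graphs that are very close to forests \cite{SSS8}.

Between these extremes, for instance for cubic graphs, the general bounds known to us have exponents that tend to $0$ as the forbidden graphs grow. Random graphs give no reason for this, since the upper bounds they provide depend only on edge-to-vertex ratios. Our main result removes the dependence.

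\begin{theorem}\label{main}
Let $H_1$ and $H_2$ be graphs of maximum degree at most $\Delta$, where $\Delta\geq 1$. There is a constant $c>0$ such that every $H_1$-free and $\overline{H_2}$-free graph $G$ on $n\geq 2$ vertices satisfies $\hh(G)\geq cn^{1/\Delta}$.
\end{theorem}

The exponent cannot be raised to $2/\Delta$ when $H_1=H_2$ is any $\Delta$-regular graph with $\Delta\ge 2$ and more than $2\Delta$ vertices. Taking $H_1=H$ and $H_2=\overline H$ recovers the exponent $1/(k-1)$ of \cite{EHP}. This choice improves that exponent whenever $H$ has no isolated or dominating vertex, and it gives $(2-o(1))/k$ for almost all $k$-vertex graphs $H$.\\

In the bipartite setting large degrees do no harm. A graph is {\it $d$-degenerate} if its vertices can be numbered so that each has at most $d$ smaller neighbors. It is {\it strongly $r$-degenerate} if they can be numbered so that each has at most $r$ smaller neighbors, and each vertex with a larger neighbor has at most $r-1$ smaller ones. Every $d$-degenerate graph is strongly $(d+1)$-degenerate. A bipartite graph whose degrees in one part are at most $r$ is strongly $r$-degenerate.

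\begin{theorem}\label{bip}
If $H_1$ and $H_2$ are strongly $r$-degenerate bipartite graphs, $r\geq1$, then $\tih(n,\{H_1,H_2'\})=\Omega(n^{1/r})$. The same holds if all parts are linearly ordered and copies must respect the orders.
\end{theorem}

For no $r$ can the exponent $1/r$ be improved. Theorem \ref{bip} also locates the exponent of every finite family.

\begin{corollary}\label{family}
Let $\F$ be a finite nonempty family of bipartite graphs. Let $d$ be the least integer such that $\F$ contains a $d$-degenerate graph and the bipartite complement of a $d$-degenerate graph. If $d\geq 2$, then $\tih(n,\F)=\Omega(n^{1/(d+1)})$ and $\tih(n,\F)=O(n^{2/d})$.
\end{corollary}

The remaining case $d\leq 1$ is the linear one settled in \cite{SSS4}.

Our last result allows unbounded degrees in general graphs. A graph is {\it $p$-arrangeable} if its vertices can be numbered $1,\dots,h$ so that, for each $u$, the larger neighbors of $u$ have altogether at most $p$ neighbors in $[u]=\{1,\dots,u\}$. Chen and Schelp \cite{CS} introduced this notion and proved that planar graphs have bounded arrangeability. R\"odl and Thomas \cite{RT} extended this to graphs with no subdivision of a fixed clique.

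\begin{theorem}\label{arr}
For every $p\geq 1$ there is $\theta>0$ such that, for any $p$-arrangeable graphs $H_1$ and $H_2$, the $H_1$-free and $\overline{H_2}$-free graphs $G$ on $n$ vertices satisfy $\hh(G)=\Omega(n^{\theta})$. In particular, a single exponent works for all planar $H_1$ and $H_2$.
\end{theorem}

We do not know whether Theorem \ref{arr} extends to all $d$-degenerate graphs.\\

For forbidden subgraphs that need not be induced, the bound $n^{1/r}$ comes from greedy embedding in the style of Graham, R\"odl, and Ruci\'nski \cite{GRR}; see Brada\v{c}, Gishboliner, and Sudakov \cite{BGS}, from whom we take the notion of strong degeneracy. For induced copies this method breaks down, because two non-adjacent neighbors of an embedded vertex may be confined to sets that are complete to each other. To prove Theorem \ref{main} we impose all non-edges first and then insert the edges one at a time. The induction that makes this work is modeled on the proof of the Local Lemma \cite{EL} and on Rosenfeld's counting argument \cite{Ros}. It finds a copy with one vertex in each of a list of prescribed sets, a problem studied for forests in \cite{SSS9}. Almost linear co-bicliques in bipartite graphs were obtained for ordered forests in \cite{SSS7} and for degree-bounded classes by Tomon \cite{T}.\\

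Section \ref{counting} contains the counting lemma, and Section \ref{proof} derives Theorem \ref{main} from it. Theorems \ref{bip} and \ref{arr} are proved in Sections \ref{bipartite} and \ref{arrangeable}. The upper bounds, which are standard, are collected in Section \ref{general}.

\section{Counting induced copies}\label{counting}

For disjoint nonempty vertex sets $X,Y$, let $e(X,Y)$ be the number of edges between them and $e(X)$ the number of edges inside $X$. We use the densities
\[\rho(X,Y)=\frac{e(X,Y)}{|X||Y|}\qquad\text{and}\qquad \rho(X)=\frac{2e(X)}{|X|^2}.\]

\begin{lemma}\label{degree}
Let $X,Y$ be disjoint sets with no co-biclique of size $m$ between them, and let $|Y|\geq 2m$. Then fewer than $m$ vertices of $X$ have fewer than $|Y|/(2m)$ neighbors in $Y$. If also $|X|\geq 2m$, then $\rho(X,Y)\geq 1/(4m)$.
\end{lemma}

\begin{proof}
Any $m$ such vertices would have fewer than $|Y|/2$ neighbors in $Y$ in total, and so at least $m$ common non-neighbors. Hence $e(X,Y)\geq(|X|-m)|Y|/(2m)$, which gives the second statement.
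\end{proof}

The point of the next lemma is that the size required of each set depends only on one degree.

\begin{lemma}\label{count}
Let $H$ be a graph on $[h]$ with degrees $d_1,\dots,d_h$. Let $L>0$ and $0<\delta\leq 1$. Let $V_1,\dots,V_h$ be disjoint nonempty sets of vertices of a graph $G$ such that
\begin{enumerate}
\item[(i)] if $i\neq j$ and $ij\notin E(H)$, then every vertex of $V_i$ has at most $|V_j|/(2h)$ neighbors in $V_j$;
\item[(ii)] if $ij\in E(H)$, then $\rho(X,Y)\geq\delta$ for all $X\subseteq V_i$ and $Y\subseteq V_j$ of size at least $L$;
\item[(iii)] if $d_i\geq 1$, then $|V_i|\geq 8L(2/\delta)^{d_i-1}$.
\end{enumerate}
Then there are at least $2^{-h}(\delta/2)^{|E(H)|}\prod_i|V_i|$ tuples $x\in V_1\times\dots\times V_h$ such that $x_ix_j\in E(G)$ if and only if $ij\in E(H)$.
\end{lemma}

\begin{proof}
For $F\subseteq E(H)$, call a tuple $x\in V_1\times\dots\times V_h$ {\it $F$-valid} if $x_ix_j\in E(G)$ for all $ij\in F$, and $x_ix_j\notin E(G)$ for all non-edges $ij$ of $H$. No condition is placed on the pairs in $E(H)\setminus F$. Let $Z(F)$ be the number of $F$-valid tuples. Choosing the coordinates one by one and using (i), we get $Z(\emptyset)\geq 2^{-h}\prod_i|V_i|$. So it suffices to prove that
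\begin{equation}\label{step}
Z(F\cup\{e\})\geq \frac{\delta}{2}\,Z(F)\qquad\text{for all } F\subseteq E(H) \text{ and } e\in E(H)\setminus F.
\end{equation}
We use induction on $|F|$. Fix $F$ and $e=ij$, and assume \eqref{step} for all smaller sets and all edges outside them. For an $F$-valid tuple $x$, let $C_i(x)$ be the set of $y\in V_i$ such that replacing $x_i$ by $y$ leaves the tuple $F$-valid. Define $C_j(x)$ in the same way.\\

\noindent
{\it Claim.} At most $Z(F)/4$ of the $F$-valid tuples have $|C_i(x)|<L$, and likewise for $j$.\\

Let $P$ be the number of partial tuples $(x_\ell)_{\ell\neq i}$ that satisfy all conditions of $F$-validity not involving $i$. At most $LP$ of the $F$-valid tuples have $|C_i(x)|<L$.

Let $F_0$ consist of the edges of $F$ that are not incident to $i$. By (i), each of the $P$ partial tuples extends to an $F_0$-valid tuple in at least $|V_i|/2$ ways. Since $e\notin F$, the set $F\setminus F_0$ has at most $d_i-1$ edges. Add them to $F_0$ one at a time. Each addition is made to a set smaller than $F$, so the induction hypothesis and (iii) give
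\[Z(F)\geq (\delta/2)^{d_i-1}Z(F_0)\geq(\delta/2)^{d_i-1}\,\frac{|V_i|}{2}\,P\geq 4LP.\]
This proves the Claim.\\

Now divide the $F$-valid tuples into classes according to their coordinates outside $\{i,j\}$. No condition of $F$-validity involves both $i$ and $j$. Therefore the pairs $(x_i,x_j)$ occurring in one class form a product $X\times Y$, and every tuple $x$ of that class has $C_i(x)=X$ and $C_j(x)=Y$. By the Claim, at least half of the $F$-valid tuples lie in classes with $|X|,|Y|\geq L$. In each such class, at least a $\delta$-fraction of the tuples have $x_ix_j\in E(G)$, by (ii). This proves \eqref{step}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We first treat sparse graphs. Here only one graph has to be forbidden, and the constant is explicit.

\begin{theorem}\label{sparse}
Let $H$ be a graph with at most $h$ vertices and maximum degree at most $\Delta$, where $\Delta\geq1$. Every $H$-free graph $G$ with $n$ vertices and maximum degree at most $n/(4h^2)$ has a co-biclique of size
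\[m=\Big\lfloor \frac18\Big(\frac{n}{4h}\Big)^{1/\Delta}\Big\rfloor.\]
\end{theorem}

\begin{proof}
Suppose that $m\geq 1$ and that there is no such co-biclique. Choose disjoint sets $V_i$, $i\in V(H)$, each of size $\lfloor n/h\rfloor\geq n/(2h)\geq 2(8m)^{\Delta}$. We apply Lemma \ref{count} with $L=2m$ and $\delta=1/(4m)$. Condition (i) follows from the bound on the degrees, and (ii) from Lemma \ref{degree}. Condition (iii) holds because $8L(2/\delta)^{\Delta-1}=2(8m)^{\Delta}$. So $G$ has an induced copy of $H$, a contradiction.
\end{proof}

\begin{remark}
The sets $V_i$ can be taken to be intervals, so Theorem \ref{sparse} also holds for ordered graphs.
\end{remark}

The reduction to the sparse case is R\"odl's theorem.

\begin{theorem}[R\"odl \cite{R}]\label{rodl}
For every graph $H$ and every $\eta>0$ there is $\gamma>0$ such that each $H$-free graph $G$ on $n$ vertices has a set $W$ with $|W|\geq\gamma n$ and with $\rho(W)\leq\eta$ in $G$ or in $\overline G$.
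\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=\max\{|V(H_1)|,|V(H_2)|\}$, and apply Theorem \ref{rodl} to $H_1$ with $\eta=1/(16h^2)$. Since $G$ is $H_1$-free and $\overline G$ is $H_2$-free, we may assume by symmetry that $\rho(W)\leq\eta$ in $G$. Let $W^*$ be the set of vertices of $W$ with at most $2\eta|W|$ neighbors in $W$. Then $|W^*|\geq|W|/2$, and $G[W^*]$ has maximum degree at most $|W^*|/(4h^2)$. By Theorem \ref{sparse},
\[\hh(G)\geq\Big\lfloor\frac18\Big(\frac{\gamma n}{8h}\Big)^{1/\Delta}\Big\rfloor.\]
Since also $\hh(G)\geq1$, the theorem follows.
\end{proof}

\section{Bounds for all degenerate bipartite graphs}\label{bipartite}

A sparse pair of sets may become dense when both sets shrink. The following observation says that this can be prevented when only one of them shrinks.

\begin{lemma}\label{clean}
Let $\rho(X,Y_j)\leq\beta$ for $j=1,\dots,s$, where $s\leq h$. There is $X^*\subseteq X$ with $|X^*|\geq|X|/2$ such that $\rho(X_0,Y_j)\leq 2h\beta$ for all $j$ and all nonempty $X_0\subseteq X^*$.
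\end{lemma}

\begin{proof}
For each $j$, delete the vertices of $X$ with more than $2h\beta|Y_j|$ neighbors in $Y_j$. There are at most $|X|/(2h)$ of them.
\end{proof}

We refer to replacing $X$ by $X^*$ as {\it cleaning} $X$ against $Y_1,\dots,Y_s$.

\begin{lemma}\label{bipembed}
Let $H$ be a strongly $r$-degenerate bipartite graph with at most $h$ vertices, and let $G$ be a bipartite graph with no co-biclique of size $m$. Let $V_v$, $v\in V(H)$, be disjoint sets of size at least $4^{h+1}hm^r$, each on the same side as $v$. Suppose that $\rho(V_v,V_w)\leq\eta=(2h)^{-h}/4$ whenever $v$ and $w$ are on opposite sides. Then $G$ has an induced copy of $H$ in which each $v$ is mapped into $V_v$.
\end{lemma}

\begin{proof}
Number the vertices of $H$ as in the definition of strong degeneracy, and embed them in this order. After $x_1,\dots,x_i$ have been chosen, each $w>i$ has a set of candidates $C_w\subseteq V_w$ with the following properties.
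\begin{itemize}
\item[-] For $j\leq i$, a vertex of $C_w$ is adjacent to $x_j$ if and only if $jw\in E(H)$.
\item[-] If $w$ has $q$ neighbors in $[i]$, then $|C_w|\geq 4^{-i}m^{-q}|V_w|$.
\item[-] If $v,w>i$ are on opposite sides, then $\rho(C_v,C_w)\leq(2h)^i\eta$.
\end{itemize}
For $i=0$ take $C_w=V_w$. Now let $u=i+1$. For each $w>u$ on the side opposite to $u$, clean $C_w$ against the sets $C_v$ with $v>u$ on the side of $u$. Call the result $C_w^*$.

If $w$ is not adjacent to $u$, call a vertex of $C_u$ bad for $w$ when it is adjacent to more than half of $C_w^*$. Since $\rho(C_u,C_w^*)\leq2(2h)^i\eta$, such bad vertices make up at most a fraction $4h(2h)^i\eta\leq 1/2$ of $C_u$ in total.

If $w$ is adjacent to $u$, call a vertex of $C_u$ bad for $w$ when it has fewer than $|C_w^*|/(2m)$ neighbors in $C_w^*$. In this case both $u$ and $w$ have at most $r-1$ neighbors in $[i]$, so $|C_u|\geq 4hm$ and $|C_w^*|\geq 2m$. By Lemma \ref{degree}, such bad vertices make up at most a quarter of $C_u$ in total.

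Choose $x_u\in C_u$ that is not bad for any $w$. Replace each $C_w$ on the opposite side by the set of neighbors, or of non-neighbors, of $x_u$ in $C_w^*$, as $H$ prescribes. The sets on the side of $u$ do not change. The first two properties are preserved by the choice of $x_u$, and the third by the cleaning.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bip}]
It is enough to treat ordered graphs. We use the following form of a lemma of Erd\H{o}s, Hajnal, and Pach, given in \cite[2.1]{SSS7}. For every ordered bipartite graph $H_1$ and every $\eps>0$ there is $\gamma>0$ such that, for large $n$, every $H_1$-free ordered bipartite graph with parts of size $n$ has subsets $A,B$ of its two parts with $|A|,|B|\geq\gamma n$ and with $\rho(A,B)\leq\eps$ or $\rho(A,B)\geq1-\eps$.

Let $G$ be $H_1$-free and $H_2'$-free with parts of size $n$, and let $h=\max\{|V(H_1)|,|V(H_2)|\}$. Take $\eta$ from Lemma \ref{bipembed}, and apply the statement above with $\eps=\eta/(4h^2)$. Since $G'$ is $H_2$-free, we may assume by symmetry that $\rho(A,B)\leq\eps$. Choose disjoint intervals $V_v$, $v\in V(H_1)$, of $A$ and $B$, arranged in the order of $H_1$ and each containing at least a $1/(2h)$-fraction of $A$ or $B$. Opposite intervals have density at most $\eta$. Since $G$ is $H_1$-free, Lemma \ref{bipembed} with $m=\tih(G)+1$ gives $\gamma n/(2h)<4^{h+1}hm^r$.
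\end{proof}

\section{Forbidden arrangeable graphs}\label{arrangeable}

Fix $p\geq1$ and let $k=(2^p+1)^p$. Throughout this section $H$ is a $p$-arrangeable graph on $[h]$, numbered as in the definition. Every vertex $v$ has at most $p$ smaller neighbors, as one sees by applying the definition to the largest of them.

\begin{lemma}\label{color}
The vertices of $H$ can be colored with $k$ colors so that, for every $u$, any two larger neighbors of $u$ of the same color have the same neighbors in $[u]$.
\end{lemma}

\begin{proof}
Let $Q(u)$ be the set of neighbors in $[u]$ of the larger neighbors of $u$. Then $|Q(u)|\leq p$, and $u\in Q(u)$ unless $Q(u)$ is empty. Choose $\phi:[h]\to[p]$ greedily so that $\phi(u)\neq\phi(q)$ for all $q\in Q(u)\setminus\{u\}$. The smaller neighbors of any one vertex then have distinct values of $\phi$.

For each $u$, label the subsets of $Q(u)$ by distinct numbers from $[2^p]$. Color $v$ by a vector in $\{0,\dots,2^p\}^p$ as follows. For each smaller neighbor $u$ of $v$, the entry in position $\phi(u)$ is the label of $N_H(v)\cap[u]$ as a subset of $Q(u)$. All other entries are $0$. If two larger neighbors of $u$ have the same color, they agree in position $\phi(u)$, as required.
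\end{proof}

Fix such a coloring, and set
\[\eps=\frac1{8h},\qquad M=\frac{64(2h)^{2k}}{\eps^2},\qquad \eta=\frac{\eps}{M^{h+1}}.\]
Below, $m$ is an integer that is sufficiently large in terms of $h$ and $p$. Call a set $W$ {\it $(b,f)$-good} if every $S\subseteq W$ with $|S|\geq|W|/m^f$ has a subset $S_0$ with $|S_0|\geq|S|/m^b$ and $\rho(S_0)\leq\eta$. Call a pair of disjoint nonempty sets $X,Y$ {\it $a$-thin} if $\rho(X_0,Y_0)\leq\eps$ for all $X_0\subseteq X$ and $Y_0\subseteq Y$ with $|X_0|\geq|X|/m^a$ and $|Y_0|\geq|Y|/m^a$.

\begin{lemma}\label{good}
For every integer $b\geq1$ there is an integer $f=f(b)$, depending only on $b$ and $p$, with the following property. If $G$ has no co-biclique of size $m$ and has a $(b,f)$-good set $W$ with $|W|\geq m^{f+2}$, then $G$ contains an induced copy of $H$.
\end{lemma}

\begin{proof}
{\it Proof outline:} We embed $H$ greedily, letting vertices of the same color and with the same embedded neighbors share a set of candidates. When a vertex is embedded, at most $k$ sets shrink substantially, and we have to keep them sparse to each other. If there are $k$ pairwise thin sets, this is automatic. Otherwise dense subpairs are plentiful, and they allow us to shrink the sets one at a time.\\

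Let $D(a)=(p+k+1)(a+b)$. Define $R_0(a)=0$ and $R_{j+1}(a)=D(a+R_j(a))+R_j(a)$.\\

\noindent
{\it Claim.} For all $j\geq0$ and $a\geq1$, every nonempty set $S$ contains one of the following:
\begin{enumerate}
\item[(A)] $2^j$ disjoint, pairwise $a$-thin sets, each of size at least $|S|/m^{R_j(a)}$;
\item[(B)] for some $a'\geq1$, a set $S^*$ with $|S^*|/m^{D(a')}\geq|S|/m^{R_j(a)}$ such that no two disjoint subsets of $S^*$ of size at least $|S^*|/m^{D(a')}$ form an $a'$-thin pair.
\end{enumerate}

For $j=0$, (A) holds. To pass from $j$ to $j+1$, let $a'=a+R_j(a)$. Either (B) holds with $S^*=S$, or $S$ contains an $a'$-thin pair $X,Y$ with both sizes at least $|S|/m^{D(a')}$. Apply the induction hypothesis to $X$ and to $Y$. If either gives (B), then (B) holds for $S$. Otherwise we get $2^j$ sets in each of $X$ and $Y$. Each of those in $X$ forms an $a$-thin pair with each of those in $Y$, by the choice of $a'$. This proves the Claim.\\

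Let $f=R_k(D(1))+D(1)$, and apply the Claim to $W$ with $j=k$ and with $D(1)$ in place of $a$. In {\it Case A}, let $W_1,\dots,W_k$ be pairwise $D(1)$-thin sets given by (A), and put $a=1$. In {\it Case B}, let $W_1=\dots=W_k=S^*$, and put $a=a'$. Call a subset of $W_c$ {\it large} if it has at least $|W_c|/m^{D(a)}$ vertices.

A large set has at least $|W|/m^f\geq m^2$ vertices, so the goodness of $W$ applies to it. In Case A, large subsets of different sets $W_c$ have density at most $\eps$ between them. In Case B, no two disjoint large sets form an $a$-thin pair. We check at the end that all sets we use are large.\\

\noindent
{\it The invariant.} Suppose that $x_1,\dots,x_i$ have been chosen. Divide the vertices $v>i$ into {\it groups}, two vertices being in the same group if they have the same color and the same neighbors in $[i]$. In Case A, call two distinct groups {\it linked} if they have the same color. In Case B, call any two distinct groups linked. Let $\eta_i=M^{i+1}\eta$. For each group $g$ of color $c$ we keep a set $C_g\subseteq W_c$, such that
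\begin{itemize}
\item[-] the sets $C_g$ are disjoint and contain none of $x_1,\dots,x_i$;
\item[-] for $j\leq i$, a vertex of $C_g$ is adjacent to $x_j$ if and only if the members of $g$ are adjacent to $j$;
\item[-] $\rho(C_g)\leq\eta_i$ for all $g$, and $\rho(C_g,C_{g'})\leq\eta_i$ for all linked $g,g'$.
\end{itemize}
For $i=0$ the groups are the color classes. In Case A we apply goodness to each $W_c$. In Case B we apply it to $S^*$, and take $k$ disjoint subsets of the resulting set, each containing at least a $1/(2k)$-fraction of it. All the required densities are then at most $4k^2\eta\leq\eta_0$.\\

\noindent
{\it Embedding the vertex $u=i+1$.} Each group splits into at most three pieces: the vertex $u$, the neighbors of $u$, and the rest. Give the pieces disjoint subsets of $C_g$, each of size at least $|C_g|/4$. We now have a set $C_u$ and a set for every new group. The density bounds of the invariant hold with $16\eta_i\leq\eps$ in place of $\eta_i$, where $\{u\}$ is also treated as a group.

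Call the new groups adjacent to $u$ the {\it children}, and denote them by $g_1,\dots,g_s$. By Lemma \ref{color} they have distinct colors, so $s\leq k$. Every new group $g$ has $\rho(C_u,C_g)\leq\eps$. Delete from $C_u$ the vertices that are adjacent to more than half of $C_g$ for some $g$ that is not a child. This removes at most $2h\eps|C_u|=|C_u|/4$ vertices. From now on, ``group'' refers only to the new groups, and not to $\{u\}$.

In Case A, no two children are linked. Clean each $C_{g_j}$ against the sets of the groups linked to $g_j$. By Lemma \ref{degree}, and since $|C_u|\geq km$, some $x_u\in C_u$ is adjacent to at least a $1/(2m)$-fraction of every $C_{g_j}$.

In Case B, do the following for $j=1,\dots,s$ in turn. Clean $C_{g_j}$ against the current sets of all other groups. The pair $C_u,C_{g_j}$ is not $a$-thin, so there are $X\subseteq C_u$ and $Y\subseteq C_{g_j}$ with $|X|\geq|C_u|/m^a$, $|Y|\geq|C_{g_j}|/m^a$, and $\rho(X,Y)>\eps$. Replace $C_{g_j}$ by $Y$. Replace $C_u$ by the set of vertices of $X$ with at least $\eps|Y|/2$ neighbors in $Y$; there are at least $\eps|X|/2$ of these. Each round multiplies the bound on the densities between groups by at most $2h$. After the last round, choose any $x_u\in C_u$.

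In both cases, now replace the set of each child by its subset of neighbors of $x_u$, and the set of each other group by its subset of non-neighbors of $x_u$. In Case A the densities between linked groups are at most $4h\cdot16\eta_i$, because of the cleaning and because the sets of non-children lose at most half of their vertices. In Case B every set keeps at least an $\eps/2$-fraction of its vertices, so these densities are at most $4\eps^{-2}(2h)^k\cdot16\eta_i$. In both cases $\rho(C_g)\leq64\eta_i$ if $g$ is not a child.

Finally, for $j=1,\dots,s$ in turn, clean $C_{g_j}$ against the sets of the groups linked to $g_j$. Then use goodness to replace it by a subset of relative size at least $m^{-b}$ and density at most $\eta$. This multiplies the bound for linked groups by at most $(2h)^k$. By the choice of $M$, the invariant now holds for $i+1$.\\

\noindent
{\it Final argument:} Follow the set that holds the candidates for a fixed vertex $v$. Up to constant factors, it shrinks by $m^b$ at the start, by at most $m^{a+b}$ in each of the at most $p$ steps that embed a smaller neighbor of $v$, and by at most $m^{ak}$ in the step that embeds $v$. The product of all remaining factors is bounded in terms of $h$ and $p$, so it is at most $m$. Since
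\[b+p(a+b)+ak+1\leq D(a),\]
every set stays large throughout. Thus all $h$ steps can be carried out, and $x_1,\dots,x_h$ induce a copy of $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arr}]
Let $H$ be the disjoint union of $H_1$ and $H_2$. It is $p$-arrangeable, and both $G$ and $\overline G$ are $H$-free. Take $\gamma$ from Theorem \ref{rodl} for $H$ and $\eta$. Let $m=\max\{m_0,\hh(G)+1\}$, where $m_0\geq1/\gamma$ is large in terms of $h$ and $p$. Put $f_1=f(1)$, $b=f_1+1$, and $f_2=f(b)$. We show that $n<m^{f_1+f_2+2}$. This suffices, since $f_1$ and $f_2$ depend only on $p$.

Suppose otherwise. By Lemma \ref{good}, the set $V(G)$ is not $(b,f_2)$-good. So there is a set $S$ with $|S|\geq n/m^{f_2}\geq m^{f_1+2}$ in which every subset of size at least $|S|/m^b$ has density greater than $\eta$ in $G$. Let $S_1\subseteq S$ with $|S_1|\geq|S|/m^{f_1}$. By Theorem \ref{rodl}, $S_1$ has a subset of size at least $|S_1|/m\geq|S|/m^b$ whose density is at most $\eta$ in $G$ or in $\overline G$. The first alternative is excluded by the choice of $S$. Hence $S$ is $(1,f_1)$-good in $\overline G$. By Lemma \ref{good}, $\overline G$ contains an induced copy of $H$, a contradiction.
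\end{proof}

\section{General upper bounds}\label{general}

We include the usual deletion argument, in order to justify the statements on optimality made in the introduction.

\begin{lemma}\label{random}
Let $0<\theta<1$, and let ${\cal J}$ be a finite family of graphs with $\theta|E(J)|>|V(J)|-1$ for all $J\in{\cal J}$. For large $n$ there is a graph on $n$ vertices, and also a bipartite graph with parts of size $n$, that has no subgraph in ${\cal J}$ and no biclique or co-biclique of size $m=\lceil5n^{\theta}\ln n\rceil$.
\end{lemma}

\begin{proof}
Take a random graph on $2n$ vertices, or a random bipartite graph with parts of size $2n$, with edge probability $q=n^{-\theta}$. The expected number of subgraphs belonging to ${\cal J}$ is $o(n)$. The probability of a biclique or a co-biclique of size $m$ is at most $2(2n)^{2m}e^{-qm^2}=o(1)$. Delete one vertex from each subgraph in ${\cal J}$, and then further vertices to reach the required size.
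\end{proof}

If $J$ has minimum degree at least $d\geq2$, then $(|V(J)|-1)/|E(J)|<2/d\leq1$. So Lemma \ref{random} applies to any finite family of such graphs with some $\theta<2/d$.

Let $H$ be $\Delta$-regular with $\Delta\geq2$ and more than $2\Delta$ vertices. Then $H$ and $\overline H$ both have minimum degree at least $\Delta$. Taking ${\cal J}=\{H,\overline H\}$ shows that the exponent in Theorem \ref{main} cannot be raised to $2/\Delta$.

Next let $r\geq2$, and let $H$ be $K_{r,t}$ with $r$ isolated vertices added to the part of size $r$. Then $H$ is strongly $r$-degenerate and $H'$ is a copy of $H$. Lemma \ref{random} applies to ${\cal J}=\{K_{r,t}\}$ with any $\theta$ between $(r+t-1)/(rt)$ and $1$. This ratio tends to $1/r$ as $t$ grows, so the exponent in Theorem \ref{bip} is best possible. For $r=1$ this is trivial.

\begin{proof}[Proof of Corollary \ref{family}]
The lower bound is Theorem \ref{bip} with $r=d+1$. For the upper bound we may replace every member of $\F$ by its bipartite complement, which changes neither $d$ nor $\tih(n,\F)$. So by the minimality of $d$ we may assume that no member of $\F$ is $(d-1)$-degenerate. Then each member has a subgraph of minimum degree at least $d$. Apply Lemma \ref{random} to these subgraphs, with some $\theta<2/d$.
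\end{proof}

\begin{thebibliography}{99}

\bibitem{ATW} Maria Axenovich, Casey Tompkins, and Lea Weber. {\it Large homogeneous subgraphs in bipartite graphs with forbidden induced subgraphs}. arXiv:1903.09725.

\bibitem{BGS} Domagoj Brada\v{c}, Lior Gishboliner, and Benny Sudakov. {\it On Ramsey size-linear graphs and related questions}. SIAM Journal on Discrete Mathematics 38 (2024).

\bibitem{CS} Guantao Chen and Richard Schelp. {\it Graphs with linearly bounded Ramsey numbers}. Journal of Combinatorial Theory, Series B 57 (1993) 138--149.

\bibitem{CSSS} Maria Chudnovsky, Alex Scott, Paul Seymour, and Sophie Spirkl. {\it Pure pairs. I. Trees and linear anticomplete pairs}. Advances in Mathematics 375 (2020) 107396.

\bibitem{EH} Paul Erd\H{o}s and Andr\'as Hajnal. {\it Ramsey-type theorems}. Discrete Applied Mathematics 25 (1989) 37--52.

\bibitem{EHP} Paul Erd\H{o}s, Andr\'as Hajnal, and J\'anos Pach. {\it A Ramsey-type theorem for bipartite graphs}. Geombinatorics 10 (2000) 64--68.

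\bibitem{EL} Paul Erd\H{o}s and L\'aszl\'o Lov\'asz. {\it Problems and results on 3-chromatic hypergraphs and some related questions}. In: Infinite and Finite Sets, North-Holland, 1975, 609--627.

\bibitem{GRR} Ronald Graham, Vojt\v{e}ch R\"odl, and Andrzej Ruci\'nski. {\it On graphs with linear Ramsey numbers}. Journal of Graph Theory 35 (2000) 176--192.

\bibitem{KPT} D\'aniel Kor\'andi, J\'anos Pach, and Istv\'an Tomon. {\it Large homogeneous submatrices}. arXiv:1903.06608.

\bibitem{R} Vojt\v{e}ch R\"odl. {\it On universality of graphs with uniformly distributed edges}. Discrete Mathematics 59 (1986) 125--134.

\bibitem{RT} Vojt\v{e}ch R\"odl and Robin Thomas. {\it Arrangeability and clique subdivisions}. In: The Mathematics of Paul Erd\H{o}s II, Springer, 1997, 236--239.

\bibitem{Ros} Matthieu Rosenfeld. {\it Another approach to non-repetitive colorings of graphs of bounded degree}. The Electronic Journal of Combinatorics 27(3) (2020) P3.43.

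\bibitem{SSS4} Alex Scott, Paul Seymour, and Sophie Spirkl. {\it Pure pairs. IV. Trees in bipartite graphs}. Journal of Combinatorial Theory, Series B 161 (2023).

\bibitem{SSS7} Alex Scott, Paul Seymour, and Sophie Spirkl. {\it Pure pairs. VII. Homogeneous submatrices in 0/1-matrices with a forbidden submatrix}. Journal of Combinatorial Theory, Series B 161 (2023) 437--464; arXiv:2101.03537.

\bibitem{SSS8} Alex Scott, Paul Seymour, and Sophie Spirkl. {\it Pure pairs. VIII. Excluding a sparse graph}. Combinatorica 44 (2024).

\bibitem{SSS9} Alex Scott, Paul Seymour, and Sophie Spirkl. {\it Pure pairs. IX. Transversal trees}. SIAM Journal on Discrete Mathematics 38 (2024).

\bibitem{T} Istv\'an Tomon. {\it Independent sets in degree-bounded graphs}. arXiv:2611.41156.

\end{thebibliography}
\end{document}
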